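\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Giusti's characterization in weakly regular domains]{A short proof of Giusti's characterization in weakly regular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Leonardi and Saracco that characterizes existence, and uniqueness up to constants, for the prescribed mean curvature equation in weakly regular domains. A single argument on minimizing sequences gives existence in the extremal and non-extremal cases, and also non-uniqueness in the latter. It uses only the classical theory of the equation in small balls and basic facts on the perimeter. The existence proof works in every bounded connected open set, and the trace inequality in the definition of weak regularity is not needed for the characterization.
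\end{abstract}

\maketitle

\section*{Introduction}

Given a bounded connected open set $\Omega\subset\R^n$, $n\ge2$, and a Lipschitz function $H$, we consider solutions $u\in C^2(\Omega)$ of the prescribed mean curvature equation
\begin{equation}\label{PMC}\tag{PMC}
\dv Tu=H\quad\text{in }\Omega,\qquad Tu:=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\,.
\end{equation}
No boundary condition is imposed. For constant $H$ the equation describes capillary surfaces without gravity in a tube of cross-section $\Omega$; see Concus--Finn \cite{CF} and Finn \cite{Finn}.

Since $|Tu|<1$, the divergence theorem leads to the condition
\begin{equation}\label{eq:G}
\Big|\int_A H\,dx\Big|<P(A)\qquad\text{for all }A\subset\Omega\text{ with }0<|A|<|\Omega|,
\end{equation}
where $P$ is the perimeter in $\R^n$. Giusti \cite{Giusti} proved that \eqref{eq:G} is necessary and sufficient for existence when $\de\Omega$ is Lipschitz. When $\de\Omega$ is $C^2$, he also showed that the \emph{extremal case} $|\int_\Omega H|=P(\Omega)$ is characterized by uniqueness of the solution up to constants, by maximality of the domain, and by verticality of the graph at the boundary. Leonardi and Saracco \cite{LS} extended these results to \emph{weakly regular} domains. These are the domains for which
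\begin{equation}\label{eq:R}
P(\Omega)=\Hn(\de\Omega)<\infty
\end{equation}
and, for some constant $k$,
\begin{equation}\label{eq:trace}
\min\{P(E;\de\Omega),P(\Omega\setminus E;\de\Omega)\}\le k\,P(E;\Omega)\qquad\text{for all }E\subset\Omega .
\end{equation}

The existence proofs in \cite{Giusti,LS} have two stages; see also the recent account in \cite{LC}. In the non-extremal case one minimizes a relaxed functional in $BV(\Omega)$, following Giaquinta \cite{Giaquinta}, and appeals to the regularity of its minimizers. In the extremal case one exhausts $\Omega$, passes to a generalized solution in the sense of Miranda \cite{Miranda}, and excludes the values $\pm\infty$. The characterization in \cite{LS} further requires the trace theory of $BV$ and $W^{1,1}$ on rough domains, an extension of Anzellotti's Gauss--Green formula \cite{Anz}, and a weak Young's law for almost minimizers of the perimeter, which is proved by blow-up.

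Here we prove the same characterization, Theorem \ref{thm:main}, without these tools and without assuming \eqref{eq:trace}. Outward cusps, for instance, are allowed. We take a minimizing sequence of $\int_\Omega(\sqrt{1+|\nabla v|^2}+Hv)$ and replace its terms by classical solutions in a small ball. By \eqref{eq:G}, every level well inside the range of a replacement costs a fixed amount of energy. This bounds the oscillations of the replacements, and it follows that the gradients of the original sequence converge to the gradient of a solution (Theorem \ref{thm:existence}). Neither extremality nor the boundary of $\Omega$ plays a role. In the non-extremal case, the same theorem applied to a slightly tilted solution produces a second solution. This takes the place of Young's law.

We have not found these two arguments in the literature, but their ingredients have a history. Local replacement goes back to Poincar\'e and Perron, the use of conditions like \eqref{eq:G} through the coarea formula is found in \cite{Giaquinta}, and Lemma \ref{lem:density} is De Giorgi's density estimate for a smooth graph. For the minimal surface problem, Temam \cite{Temam} obtained local convergence of the gradients of minimizing sequences by duality and elliptic regularization. Lemma \ref{lem:approx} is the approximation theorem of Schmidt \cite{Schmidt}, with the connectedness added in \cite{LS}. We include a short proof, which combines level sets of mollifications \cite{CTZ,CT} with a covering of the exceptional part of the boundary, as in \cite{GHL}. Proposition \ref{prop:necessity} and the first four steps of the proof of Theorem \ref{thm:main} are streamlined forms of arguments in \cite{CF,Giusti,LS}.

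Two points in the statement of \cite[Theorem 4.1]{LS} have to be made explicit. First, the inequality in \eqref{eq:G} is introduced in \cite{LS} for $A\subset\subset\Omega$, and is extended to the other sets with the help of a solution. As a hypothesis it must be taken in the form \eqref{eq:G}, as the same authors do in \cite{LS2}, since otherwise the theorem is false (Example \ref{ex:square}). Second, the verticality conditions presuppose $\int_\Omega H\ge0$. This normalization is achieved by changing $(u,H)$ into $(-u,-H)$.

\section{Preliminaries}

All sets are Borel, $|A|$ is the Lebesgue measure of $A$, and $\omega_d$ is the volume of the unit ball of $\R^d$. If $B=B_r(x)$, then $\lambda B=B_{\lambda r}(x)$. As in \cite{LS}, a \emph{domain} is a connected open set $\Omega$ that contains every open ball $B$ with $|B\setminus\Omega|=0$. We fix $\alpha\in(0,1)$ and an arbitrary Lipschitz extension of $H$ to $\R^n$.

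We use the following standard facts, for which see \cite{AFP,Maggi}: lower semicontinuity and compactness in $BV$, the coarea formula, the inequality $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$, and the isoperimetric inequality $P(E)\ge d\,\omega_d^{1/d}|E|^{1-1/d}$ for bounded $E\subset\R^d$. We also use De Giorgi's structure theorem: if $P(E)<\infty$, then $P(E;\cdot)$ is the restriction of $\Hn$ to the reduced boundary $\de^*E\subset\de E$, the set $E$ blows up to a half-space at each point of $\de^*E$, and the divergence theorem holds on $E$ for $C^1_c$ vector fields.

The \emph{deficit} of a bounded set $A$ is
\[
\cD(A)=P(A)-\Big|\int_AH\,dx\Big| .
\]
It is lower semicontinuous under $L^1$-convergence of subsets of a fixed ball. A sequence of such sets with deficits bounded above has bounded perimeters, and hence a convergent subsequence. Therefore \eqref{eq:G} implies that for every $\delta>0$ there is $\e(\delta)>0$ such that
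\begin{equation}\label{eq:gap}
\cD(A)\ge\e(\delta)\qquad\text{for all }A\subset\Omega\text{ with }\delta\le|A|\le|\Omega|-\delta .
\end{equation}

The only facts about \eqref{PMC} that we quote are its solvability in small balls and the interior estimates.

\begin{thm}[{\cite[Sections 16.2 and 16.3]{GT}}]\label{thm:local}
Let $B$ be a ball of radius $r$ with $3r\sup_{3B}|H|<1$, and let $v\in C^{2,\alpha}(\overline{3B})$. Then there is a solution $u\in C^{2,\alpha}(\overline{3B})$ of $\dv Tu=H$ with $u=v$ on $\de(3B)$. Moreover, $\|\nabla u\|_{C^{1,\alpha}(\overline B)}$ is bounded in terms of $n$, $\alpha$, $r$, $\|H\|_{C^{0,1}(3B)}$ and an upper bound for the oscillation of $u$ on $2B$.
\end{thm}

The smallness of $r$ gives the two hypotheses of the classical existence theorem, namely Serrin's condition $|H|\le(n-1)/(3r)$ on $\de(3B)$ and the bound $|\int H\eta|\le\frac1n\int|\nabla\eta|$ for $\eta\in C^1_c(3B)$. The second assertion is the interior gradient estimate, followed by the H\"older and Schauder estimates. In \cite{GT} the function $H$ is $C^1$, but the a priori estimates depend on it only through bounds for $|H|$ and $|\nabla H|$, so the Lipschitz case follows by mollifying $H$.

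\section{Technical tools}

\subsection{Convexity and density estimates}

For $p,q\in\R^n$ let
\[
W(p)=\sqrt{1+|p|^2},\qquad \cE(p,q)=W(p)-W(q)-\frac{q\cdot(p-q)}{W(q)}\,.
\]
Then
\begin{equation}\label{eq:convex}
\frac1{2W(q)^3}\,\frac{|p-q|^2}{1+|p-q|}\le\cE(p,q)\le\frac12|p-q|^2 .
\end{equation}
The upper bound holds because $\nabla^2W\le I$. For the lower bound, put $a=W(p)W(q)$ and $b=1+p\cdot q$. Then $2aW(q)\cE(p,q)=2a(a-b)\ge a^2-b^2\ge|p-q|^2$, while $a\le W(q)^2(1+|p-q|)$.

For a bounded open set $U$ let
\[
\cJ_U[v]=\int_U\big(W(\nabla v)+Hv\big)\,dx .
\]
Suppose that $w$ solves \eqref{PMC} in $U$, and that $v,\tilde v\in W^{1,1}(U)$ satisfy $v-\tilde v\in W^{1,1}_0(U)$. Testing the equation with $v-\tilde v$ gives
\begin{equation}\label{eq:excess}
\cJ_U[v]-\cJ_U[\tilde v]=\int_U\cE(\nabla v,\nabla w)\,dx-\int_U\cE(\nabla\tilde v,\nabla w)\,dx .
\end{equation}

\begin{lem}[Density estimate]\label{lem:density}
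Let $u\in C^2(B_r(x))$ satisfy $|\dv Tu|\le1/r$. Then the subsets $\{u>u(x)-r\}$ and $\{u<u(x)+r\}$ of $B_r(x)$ both have measure at least $c_nr^n$, where $c_n>0$ depends only on $n$.
\end{lem}

\begin{proof}
For $0<s\le r$, let $S_s$ be the part of the subgraph of $u$ in the ball of $\R^{n+1}$ with center $(x,u(x))$ and radius $s$. Let $m(s)>0$ be its volume. For almost every $s$, the boundary of $S_s$ consists of a spherical part of area $m'(s)$ and a part of the graph. On the graph, the outer normal is the unit field $(-\nabla u,1)/W(\nabla u)$, whose divergence is $-\dv Tu$. By the divergence theorem the graph part has area at most $m'(s)+m(s)/r$, so
\[
P(S_s)\le2m'(s)+m(s)/r .
\]
The isoperimetric inequality and the bound $m(s)\le\omega_{n+1}r^{n+1}$ give
\[
P(S_s)\ge(n+1)\,\omega_{n+1}^{1/(n+1)}m(s)^{n/(n+1)}\ge2m(s)/r .
\]
Hence $4m'(s)\ge P(S_s)$, and so $4(m^{1/(n+1)})'\ge\omega_{n+1}^{1/(n+1)}$. Integrating, $m(r)\ge\omega_{n+1}(r/4)^{n+1}$. Since $m(r)\le2r\,|\{u>u(x)-r\}|$, the first bound follows. For the second, consider $-u$.
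\end{proof}

\subsection{Interior approximation and the weak normal trace}

\begin{lem}\label{lem:approx}
Let $\Omega$ be a bounded connected open set satisfying \eqref{eq:R}. Then there are smooth domains $\Omega_j\subset\subset\Omega$ such that $P(\Omega_j)\to P(\Omega)$ and each compact subset of $\Omega$ lies in $\Omega_j$ for all large $j$.
\end{lem}

\begin{proof}
Let $f_j$ be the convolution of $\chi_\Omega$ with a standard radial mollifier at scale $1/j$, so that $\int|\nabla f_j|\le P(\Omega)$. The functions $g_j=\max\{3f_j-2,0\}$ and $h_j=\min\{\frac32f_j,1\}$ both tend to $\chi_\Omega$ in $L^1$, and $|\nabla f_j|=\frac13|\nabla g_j|+\frac23|\nabla h_j|$ almost everywhere. Since $\liminf\int|\nabla h_j|\ge P(\Omega)$, we get $\limsup\int|\nabla g_j|\le P(\Omega)$.

By \eqref{eq:R}, $\Hn$-almost every point of $\de\Omega$ lies in $\de^*\Omega$, where $f_j\to\frac12$. By dominated convergence, the compact sets $K_j=\de\Omega\cap\{f_j\ge\frac23\}$ satisfy $\Hn(K_j)\to0$. Cover $K_j$ by finitely many open balls centered on it, with radii $r_{ij}$ such that $\sum_ir_{ij}^{n-1}\to0$. A product of standard cut-off functions gives a smooth $\zeta_j:\R^n\to[0,1]$ that vanishes on these balls, equals $1$ outside the doubled balls, and satisfies $\int|\nabla\zeta_j|\le C\sum_ir_{ij}^{n-1}\to0$.

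The product $g_j\zeta_j$ vanishes near $\de\Omega$. Hence $\eta_j=\chi_\Omega g_j\zeta_j$ is Lipschitz, has compact support in $\Omega$, and is smooth where positive. Moreover $\limsup\int|\nabla\eta_j|\le P(\Omega)$, and $\eta_j=1$ on any given compact subset of $\Omega$ for large $j$. By the coarea formula and Sard's theorem, there is a regular value $t_j\in(0,1)$ with $P(\{\eta_j>t_j\})\le\int|\nabla\eta_j|$. Fix $x_0\in\Omega$ and, for large $j$, let $\Omega_j$ be the component of $\{\eta_j>t_j\}$ containing $x_0$. Every compact subset of $\Omega$ lies in a connected one containing $x_0$, and so in $\Omega_j$ for large $j$. Finally $\limsup P(\Omega_j)\le P(\Omega)$, and lower semicontinuity gives convergence.
\end{proof}

Let $\Omega$ be as in the lemma, and let $u$ solve \eqref{PMC}. For $\psi\in C^1_c(\R^n)$ we have
\[
L(\psi):=\int_\Omega(\psi H+Tu\cdot\nabla\psi)\,dx=\lim_j\int_{\de\Omega_j}\psi\,Tu\cdot\nu\,d\Hn ,
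\]
where $\nu$ is the outer normal. As $\Omega_j\to\Omega$ in measure and in perimeter, the measures $P(\Omega_j;\cdot)$ converge weakly-$*$ to $P(\Omega;\cdot)$ \cite[Proposition 3.15]{AFP}. Thus $|L(\psi)|\le\int_{\de\Omega}|\psi|\,d\Hn$. By duality there is a unique function $[Tu\cdot\nu]\in L^\infty(\de\Omega)$ such that
\begin{equation}\label{eq:GG}
L(\psi)=\int_{\de\Omega}\psi\,[Tu\cdot\nu]\,d\Hn\qquad\text{for all }\psi\in C^1_c(\R^n),
\end{equation}
and it satisfies $|[Tu\cdot\nu]|\le1$. This is the \emph{weak normal trace} of $Tu$. On weakly regular domains it coincides with the trace defined in \cite{LS}, which also satisfies \eqref{eq:GG}.

\section{Existence of solutions}

We first prove that \eqref{eq:G} is necessary, in a form that will also give maximality.

\begin{prop}\label{prop:necessity}
Let $\Omega$ be a bounded connected open set satisfying \eqref{eq:R}, and let $u$ solve \eqref{PMC}. If $B\subset\R^n$ is an open ball and $|Tu|\le\theta<1$ on $B\cap\Omega$, then
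\begin{equation}\label{eq:deficit}
\cD(A)\ge(1-\theta)P(A;B)\qquad\text{for all }A\subset\Omega .
\end{equation}
In particular, \eqref{eq:G} holds and $\cD(\Omega)\ge0$.
\end{prop}

\begin{proof}
We may assume $P(A)<\infty$. Let $A_j=A\cap\Omega_j$, with $\Omega_j$ as in Lemma \ref{lem:approx}. The divergence theorem gives
\[
\cD(A_j)\ge\int_{\de^*A_j}(1-|Tu|)\,d\Hn\ge(1-\theta)P(A_j;B).
\]
Since $P(A_j)\le P(A)+P(\Omega_j)-P(A\cup\Omega_j)$ and $A\cup\Omega_j\to\Omega$, we have $\limsup P(A_j)\le P(A)$. Lower semicontinuity of $P(\cdot\,;B)$ now gives \eqref{eq:deficit}. If $0<|A|<|\Omega|$, then $P(A;B)>0$ for some ball $B\subset\subset\Omega$, because $\Omega$ is connected. This proves \eqref{eq:G}.
\end{proof}

The converse needs no assumption on the boundary.

\begin{thm}[Existence]\label{thm:existence}
Let $\Omega$ be a bounded connected open set satisfying \eqref{eq:G}. Then \eqref{PMC} has a solution. More precisely, let $\phi$ be of class $C^{2,\alpha}$ near $\overline\Omega$. Then $\cJ=\cJ_\Omega$ is bounded below on $\phi+C^\infty_c(\Omega)$, and every minimizing sequence $\{v_j\}$ in this class has a subsequence along which
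\[
\nabla v_j\to\nabla u\quad\text{in }L^1_{loc}(\Omega),
\]
where $u\in C^{2,\alpha}_{loc}(\Omega)$ solves \eqref{PMC}.
\end{thm}

\begin{proof}
Let $\cA$ be the class of functions $v=\phi+\psi$ with $\psi$ Lipschitz and compactly supported in $\Omega$. By mollification, $\cJ$ has the same infimum on $\cA$ as on $\phi+C_c^\infty(\Omega)$.
\medskip

\noindent\textit{Step one: the energy controls the deficits of the level sets.}
For $v=\phi+\psi\in\cA$, put $A_t=\{\psi>t\}$ if $t>0$ and $A_t=\{\psi<t\}$ if $t<0$. These sets are relatively compact in $\Omega$, so $\cD(A_t)\ge0$ by \eqref{eq:G}. The coarea formula and Fubini's theorem give
\[
\int_\Omega|\nabla\psi|\,dx=\int_\R P(A_t)\,dt,\qquad
\int_\Omega H\psi\,dx=\int_\R\operatorname{sgn}(t)\int_{A_t}H\,dx\,dt .
\]
Since $W(\nabla v)\ge|\nabla\psi|-|\nabla\phi|$, it follows that
\begin{equation}\label{eq:levels}
0\le\int_\R\cD(A_t)\,dt\le\cJ[v]+C_\phi,\qquad C_\phi:=\int_\Omega(|\nabla\phi|+|H\phi|)\,dx .
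\end{equation}
In particular, $\inf_\cA\cJ$ is finite.
\medskip

\noindent\textit{Step two: local replacements have bounded oscillation.}
Fix a ball $B$ of radius $r$ with $3B\subset\subset\Omega$ and $3r\sup_\Omega|H|<1$. Let $u_j\in\cA$ be equal to $v_j$ outside $3B$, and in $3B$ to the solution with boundary values $v_j$ given by Theorem \ref{thm:local}. By \eqref{eq:excess} with $U=3B$ and $w=\tilde v=u_j$,
\begin{equation}\label{eq:close}
0\le\int_{3B}\cE(\nabla v_j,\nabla u_j)\,dx=\cJ[v_j]-\cJ[u_j]\le\cJ[v_j]-\inf_\cA\cJ\longrightarrow0 .
\end{equation}
Put $a_j=\inf_{2B}u_j$, $b_j=\sup_{2B}u_j$, $M=r+\sup_\Omega|\phi|$ and $\delta=c_nr^n$. Suppose that $a_j+M<t<b_j-M$ and $t\ne0$. There is $x\in2B$ with $u_j(x)>t+M$, so Lemma \ref{lem:density} in $B_r(x)\subset3B$ gives $|\{u_j-\phi>t\}|\ge\delta$. In the same way, $|\{u_j-\phi<t\}|\ge\delta$. These two subsets of $\Omega$ are disjoint, and one of them is the set $A_t$ associated with $u_j$. Hence $\delta\le|A_t|\le|\Omega|-\delta$, and \eqref{eq:gap} and \eqref{eq:levels} yield
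\[
\e(\delta)\,(b_j-a_j-2M)\le\cJ[u_j]+C_\phi\le\cJ[v_j]+C_\phi .
\]
Thus $b_j-a_j$ is bounded independently of $j$.
\medskip

\noindent\textit{Step three: convergence.}
By Theorem \ref{thm:local}, the gradients $\nabla u_j$ are bounded in $C^{1,\alpha}(\overline B)$. Along a subsequence they converge in $C^1(\overline B)$ to $\nabla u_B$, where $u_B\in C^{2,\alpha}(\overline B)$ solves \eqref{PMC} in $B$. By \eqref{eq:convex} and \eqref{eq:close}, the functions $d_j=|\nabla v_j-\nabla u_j|$ satisfy $\int_Bd_j^2/(1+d_j)\to0$. Since $d_j\le\tau+(1+\tau^{-1})\,d_j^2/(1+d_j)$ for every $\tau>0$, we obtain $\nabla v_j\to\nabla u_B$ in $L^1(B)$.

Cover $\Omega$ by countably many such balls and take a diagonal subsequence. Let $(v_j)_B$ be the mean of $v_j$ on $B$. By Poincar\'e's inequality, $v_j-(v_j)_B$ converges in $L^1(B)$ to $u_B$ plus a constant, for each ball of the cover. Therefore $(v_j)_B-(v_j)_{B'}$ converges whenever $B$ and $B'$ overlap, and by connectedness for any two balls of the cover. Fixing one ball $B_0$, we conclude that $v_j-(v_j)_{B_0}$ converges in $L^1_{loc}(\Omega)$ to a function $u$ such that $u-u_B$ is constant on each $B$. This is the required solution.
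\end{proof}

\section{Characterization of the extremal case}

We label the properties to be compared as in \cite{LS}.

\begin{itemize}
\item[\bf(E)] \textit{(Extremality)} $|\int_\Omega H\,dx|=P(\Omega)$.
\item[\bf(U)] \textit{(Uniqueness)} Any two solutions of \eqref{PMC} in $\Omega$ differ by a constant.
\item[\bf(M)] \textit{(Maximality)} The equation has no solution in a domain $\widetilde\Omega\supsetneq\Omega$.
\item[\bf(V)] \textit{(Weak verticality)} Some solution $u$ has $[Tu\cdot\nu]=1$ at $\Hn$-almost every point of $\de\Omega$.
\item[\bf(V')] \textit{(Integral verticality)} For some solution $u$ and some smooth domains $\Omega_j\subset\subset\Omega$ with $|\Omega\setminus\Omega_j|\to0$ and $P(\Omega_j)\to P(\Omega)$, one has $\int_{\de\Omega_j}Tu\cdot\nu\,d\Hn\to P(\Omega)$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\Omega$ be a bounded domain satisfying \eqref{eq:R}, for instance a weakly regular one. Let $H$ be Lipschitz, normalized so that $\int_\Omega H\ge0$. Then \eqref{PMC} has a solution if and only if \eqref{eq:G} holds. In that case (E), (U), (M), (V) and (V') are equivalent.
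\end{thm}

In particular, (M) does not depend on the Lipschitz extension chosen for $H$.

\begin{proof}
The first assertion follows from Proposition \ref{prop:necessity} and Theorem \ref{thm:existence}. From now on we assume \eqref{eq:G}.
\medskip

\noindent\textit{Step one: (E), (V) and (V') are equivalent.}
Solutions exist, and by Lemma \ref{lem:approx} so do smooth domains $\Omega_j\subset\subset\Omega$ converging to $\Omega$ in measure and in perimeter. For any solution $u$ and any such sequence, \eqref{eq:GG} and the divergence theorem give
\[
\int_{\de\Omega}[Tu\cdot\nu]\,d\Hn=\int_\Omega H\,dx=\lim_j\int_{\de\Omega_j}Tu\cdot\nu\,d\Hn .
\]
Since $[Tu\cdot\nu]\le1$ and $\Hn(\de\Omega)=P(\Omega)$, each of the three properties says that this number equals $P(\Omega)$.
\medskip

\noindent\textit{Step two: (E) $\Rightarrow$ (U).}
Let $u,v$ be solutions, and let $\Omega_j$ be as in Lemma \ref{lem:approx}. The field $Tu-Tv$ is divergence free, and $|(Tu-Tv)\cdot\nu|\le(1-Tu\cdot\nu)+(1-Tv\cdot\nu)$ on $\de\Omega_j$. Hence
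\begin{align*}
\int_{\Omega_j}\frac{(Tu-Tv)\cdot\nabla(u-v)}{1+(u-v)^2}\,dx
&=\int_{\de\Omega_j}\arctan(u-v)\,(Tu-Tv)\cdot\nu\,d\Hn\\
&\le\pi\Big(P(\Omega_j)-\int_{\Omega_j}H\,dx\Big)\longrightarrow0 .
\end{align*}
By strict convexity of $W$, the integrand on the left is nonnegative and vanishes only where $\nabla u=\nabla v$. So $u-v$ is constant.
\medskip

\noindent\textit{Step three: (E) $\Rightarrow$ (M).}
Suppose that $u$ is a solution in a domain $\widetilde\Omega\supsetneq\Omega$. As $\widetilde\Omega$ is connected, there is a ball $B\subset\subset\widetilde\Omega$ centered on $\de\Omega$. We have $|B\cap\Omega|>0$, and also $|B\setminus\Omega|>0$ because $\Omega$ is a domain. Thus $P(\Omega;B)>0$. Since $\sup_B|Tu|<1$, inequality \eqref{eq:deficit} gives $\cD(\Omega)>0$, so (E) fails.
\medskip

\noindent\textit{Step four: if (E) fails, then so does (M).}
By Proposition \ref{prop:necessity} we now have $\cD(\Omega)>0$. Hence $\cD(A)>0$ for every $A\subset\Omega$ of positive measure. We claim that \eqref{eq:G} holds in one of the connected open sets $U_k=\{x:\dist(x,\Omega)<1/k\}$. Otherwise there are $A_k\subset U_k$ with $|A_k|>0$ and $\cD(A_k)\le0$. Then
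\[
n\omega_n^{1/n}|A_k|^{1-1/n}\le P(A_k)\le|A_k|\sup_{U_1}|H| ,
\]
so $|A_k|$ is bounded away from zero. A subsequence converges to a set $A\subset\overline\Omega$ with $|A|>0$ and $\cD(A)\le0$. As $|\de\Omega|=0$, this is a contradiction.

Theorem \ref{thm:existence} therefore gives a solution $w\in C^{2,\alpha}_{loc}(U_k)$ for some $k$. The interior of $\overline{U_{2k}}$ is a domain that contains $\overline\Omega$ and lies in $U_k$, so (M) fails.
\medskip

\noindent\textit{Step five: if (E) fails, then so does (U).}
With $w$ as in Step four, put
\[
s=\min_{\overline\Omega}\frac1{2W(\nabla w)^3}>0,\qquad\phi(x)=w(x)+sx_1 .
\]
By Theorem \ref{thm:existence} there is a minimizing sequence $\{v_j\}$ for $\cJ_\Omega$ in $\phi+C_c^\infty(\Omega)$ whose gradients converge almost everywhere to the gradient of a solution. If (U) holds, this limit is $\nabla w$, so $d_j=|\nabla v_j-\nabla w|\to0$ almost everywhere. On the other hand, $v_j-\phi$ has compact support, so $\int_\Omega d_j\ge\int_\Omega\de_1(v_j-w)=s|\Omega|$. By dominated convergence,
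\[
\int_\Omega\frac{d_j^2}{1+d_j}\,dx=\int_\Omega d_j\,dx-\int_\Omega\frac{d_j}{1+d_j}\,dx\ge s|\Omega|-o(1).
\]
Now \eqref{eq:excess} and the two bounds in \eqref{eq:convex} give
\[
\cJ_\Omega[v_j]-\cJ_\Omega[\phi]\ge s\int_\Omega\frac{d_j^2}{1+d_j}\,dx-\frac{s^2}2|\Omega|\ge\frac{s^2}2|\Omega|-o(1).
\]
This is impossible, because $\{v_j\}$ is minimizing and $\phi$ is a competitor.
\end{proof}

\begin{rem}
In the non-extremal case, \cite[Theorem 3.3]{LS} states existence in variational form: if $\Omega$ is weakly regular and $g\in L^1(\de\Omega)$, then
\[
\int_\Omega\sqrt{1+|Dv|^2}+\int_\Omega Hv\,dx+\int_{\de\Omega}|v-g|\,d\Hn
\]
has a minimizer in $BV(\Omega)$. We did not need this, but it follows from Step four by the usual direct method. By the trace theory that gives the functional its meaning \cite{AG,Mazya}, $g$ is the trace of some $\Phi\in W^{1,1}(\R^n)$, and up to a constant the functional equals $\int_B\sqrt{1+|D(\Phi+\psi)|^2}+\int_\Omega H\psi\,dx$. Here $B\supset\overline\Omega$ is a ball and $\psi\in BV(\R^n)$ is $v-\Phi$ extended by zero. This expression is lower semicontinuous in $L^1$. It is also coercive, since $|\int_\Omega H\psi|\le\theta|D\psi|(\R^n)$ with $\theta=\max_{\overline\Omega}|Tw|<1$.
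\end{rem}

We end by showing that \eqref{eq:G} cannot be restricted to relatively compact sets.

\begin{ex}\label{ex:square}
Let $\Omega=(0,1)^2$, and let $H$ be its Cheeger constant $h=\inf\{P(A)/|A|:A\subset\Omega,\ |A|>0\}$. By compactness and the isoperimetric inequality, the infimum is attained by some set $C$. Cutting off a small corner shows that $h<4=P(\Omega)/|\Omega|$, so (E) fails and $|C|<|\Omega|$. Every $A\subset\subset\Omega$ of positive measure can be slightly dilated within $\Omega$, and therefore satisfies $h|A|<P(A)$. Nevertheless $\cD(C)=0$, so by Proposition \ref{prop:necessity} there is no solution in $\Omega$. In particular (M) holds, although (E) does not.
\end{ex}

\end{document}
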